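# Bethe Ansatz classification of quantum spin-1 chains with boundary terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spin-conserving open spin-1 chains of 19-vertex type that the coordinate Bethe Ansatz solves, together with all their admissible boundary terms. Five one-parameter bulk families survive. Two of them, the Alcaraz–Bariev chains, give open models that appear to be new. In every case and every sector the eigenvectors are found in closed form, and they are shown to be orthogonal with Gaudin-type norms.

PACS: 05.50.+q, 75.10.Pq. Keywords: Coordinate BA, Open spin chains, 19-vertex models.

## 1 Introduction

Most exactly solved spin chains come from vertex models, and their spectra are found by some version of the Bethe Ansatz (BA). The coordinate version [1] needs only the Hamiltonian. It can therefore also be used to ask which Hamiltonians are solvable.

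Open ends were treated by this method in [2, 3], and through reflection matrices in [4, 5]. Fireman, Lima-Santos and Utiel [6] applied it to the Zamolodchikov–Fateev (ZF), Izergin–Korepin (IK), $sl(2|1)$ and $osp(1|2)$ chains, with boundary terms taken from known diagonal $K$-matrices [7]. They worked out two pseudoparticles, checked factorization for three, and extended the outcome to all sectors. Algebraic solutions are given in [8, 9]. Later work covers triangular [10] and non-diagonal [11] boundaries, and representations at roots of unity [12]. All of it starts from a given $R$-matrix.

For periodic chains the converse question has been answered. Alcaraz and Bariev (AB) found new spin-1 solutions [13, 14], and Crampé, Frappat and Ragoucy obtained a classification by computer algebra [15]. Some of these models have $R$-matrices that are not of difference form [16, 17]. We know of no such classification for open chains, and of no solvable boundary for the AB chains.

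In this paper we prescribe neither the bulk nor the boundary, and prove three results.

1. A solvable end forces the Hamiltonian to be symmetric and leaves exactly five bulk families. We list all their boundary terms.
2. One formula gives the eigenvectors of all these chains in every sector.
3. Regular Bethe vectors are orthogonal, and their norms are Jacobians of the Bethe equations.

The five bulk Hamiltonians are known as periodic chains [13, 15], although our proof does not use that classification. We write the wavefunction as a product in a shuffle algebra of Feigin–Odesskii type [18], in the spirit of the matrix product Ansatz [19]. The norm argument adapts Korepin's method [20]. Norm formulas for the open spin-1/2 chain and for open boson models are in [21, 22].

Section 2 defines the model and states the classification. Section 3 develops the BA. Sections 4 and 5 treat the individual families, Section 6 the norms, and Section 7 concludes.

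## 2 Description of the model

Each of $N$ sites carries $\nu_k=0,1,2$ pseudoparticles, corresponding to spin $+,0,-$. Let
$$H=\sum_{k=1}^{N-1}h_{k,k+1}+{\rm b.t.}$$
conserve $r=\sum_k\nu_k$, with boundary terms acting on the sites $1$ and $N$. We assume that the eight amplitudes for $01\leftrightarrow10$, $11\leftrightarrow20$, $11\leftrightarrow02$ and $20\leftrightarrow02$ are non-zero. All parameters are complex.

We may conjugate by ${\rm diag}(1,a^k,a'a^{2k})$ at site $k$, rescale $H$, and subtract a constant and a multiple of $r$. We also move the one-body parts of $h$ to the sites. Displaying only the two occupations on a bond, we then have
$$
\begin{aligned}
&h\psi(00)=0,\qquad h\psi(01)=\psi(10),\qquad h\psi(10)=\psi(01),\\
&h\psi(11)=V\psi(11)+g_-\psi(20)+\beta^{-1}g_+\psi(02),\\
&h\psi(20)=\tau_+\psi(02)+\beta\psi(11),\qquad h\psi(02)=\tau_-\psi(20)+\psi(11),\\
&h\psi(21)=W_+\psi(21)+t_+\psi(12),\qquad h\psi(12)=W_-\psi(12)+t_-\psi(21),\\
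&h\psi(22)=W\psi(22),
\end{aligned}\tag{2.1}
$$
with $\beta g_\pm\tau_\pm\neq0$. Every doubly occupied site costs an energy $U$. Site $1$ has the extra energy $D$ or $D'$ when $\nu_1=1$ or $2$, and site $N$ likewise has $\tilde D$ or $\tilde D'$. We put
$$u=U-\tau_+-\tau_-,\qquad n_\pm=V\tau_\pm-g_\pm,\qquad b=\beta+\beta^{-1}.$$

Reversing the chain exchanges the labels $\pm$ and inverts $\beta$. We call this the *mirror*. Conjugating $-H$ by $(-1)^{\sum k\nu_k}$ reverses the signs of $\tau_\pm$ and of all diagonal terms. We call this *sign reversal*.

The left end is *solvable* if, for every $r$ and generic $\xi_1,\dots,\xi_r$, the half-line equation
$$H\psi=E\psi,\qquad E=\sum_j(\xi_j+\xi_j^{-1}),$$
has a non-zero solution of Bethe form. This means that, for each ordered pattern of singly and doubly occupied sites, $\psi$ is a combination of plane waves in their positions. In each wave every $\xi_j$ occurs once, as $\xi_j$ or $\xi_j^{-1}$, and a doubly occupied site carries a product of two of them. This is the Ansatz of [6]. The right end is treated by the mirror.

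**Theorem 1.** *The left end is solvable if and only if the following two conditions hold.*

*(a) $\tau_\pm=\tau$, $g_\pm=g$, $t_\pm=t$ and $W=W_++W_-$. Up to sign reversal the parameters form a row of this table, where $\epsilon=\pm1$.*

| model | relation | $V$ | $U$ | $b$ | $t$ | $W_\pm$ |
|---|---|---|---|---|---|---|
| ZF | $\tau^2=1$ | $0$ | $2\tau$ | $2$ | $1$ | $\tau(1-g)$ |
| nilpotent | $\tau^2=g^2-g+1$ | $0$ | $2\tau$ | $2$ | $g$ | $0$ |
| IK | $g=\tau(\tau-1)$, $\tau\ne-1$ | $\tau+1$ | $\tau+\tau^{-1}$ | $2-(1+\tau^{-1})^2$ | $1$ | $-\tau\beta^{\pm1}$ |
| AB$_\epsilon$ | $g=\epsilon(1-\tau^2)$ | $-\epsilon\tau$ | $\epsilon\tau+(2-\epsilon)\tau^{-1}$ | $\epsilon$ | $\epsilon$ | $-\tau\beta^{\pm1}$ |

*(b) With $n=V\tau-g$ and $\Theta(D)=\tau-nD+(V-\tau)D^2$, the boundary term is of one of two types.*

- *Type I: $\Theta(D)=0$ and $D'=-\tau/\beta$.*
- *Type II: $\tau D\neq1$ and $\beta D'=\Theta(D)/(1-\tau D)-\tau$, where*
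  - *$D$ is arbitrary for the ZF and nilpotent chains;*
  - *$D=q$ for the IK chain, with $q^2=-\beta$ and $q+q^{-1}=1+\tau^{-1}$;*
  - *$\tau D^2+(\beta-1)D-\beta\tau=0$ for the AB chains.*

*The same holds at the right end with $\beta^{-1}$ in place of $\beta$ in (b).*

## 3 The coordinate Bethe Ansatz

### 3.1 Sectors r ≤ 2 in the bulk

For two variables $x,y$ write $w=x+y$ and $Z=xy$. Define
$$Q_0=w(1+Z)-\tau_--UZ-\tau_+Z^2,\qquad G=(g_-+g_+Z/\beta)(1+\beta Z),$$
$$Q=(1+Z)Q_0,\qquad P=VQ_0+G,\qquad B=(1+Z)(1+\beta Z),$$
$$s(x,y)=Q-xP,\qquad c(x,y)=\frac{s(x,y)}{y-x}.$$
Symmetric functions are multiplied by the associative rule
$$(FF')(\xi)=\sum_{I\sqcup J}F(\xi_I)F'(\xi_J)\prod_{i\in I,\,j\in J}c(\xi_i,\xi_j).\tag{3.1}$$
Ordinary multiplication by a power sum, or by $E$, is a derivation of this product.

Let $e_k=\xi^k$ in one variable and $f_k=Z^kB$ in two. Then
$$e_0^2=P,\qquad e_0e_1=Q,\qquad e_1e_0=wP-Q.$$
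Raising all site labels by one multiplies a product by $\prod_j\xi_j$. The bulk wavefunction is
$$\psi_\xi(\nu)=A_1A_2\cdots,\qquad A_k=1,\ e_k,\ f_k\quad\text{for }\nu_k=0,1,2.\tag{3.2}$$

Set $1^\pm=0$, $e_k^\pm=e_{k\pm1}$ and
$$f_k^+=\tau_+f_{k+1}+\beta e_ke_{k+1},\qquad f_k^-=\tau_-f_{k-1}+e_{k-1}e_k.$$
The definitions give $Ee_k=e_k^++e_k^-$ and $Ef_k=Uf_k+f_k^++f_k^-$. Hence (3.2) solves the bulk equations if $h$ turns $A_kA_{k+1}$ into $A_k^+A_{k+1}+A_kA_{k+1}^-$. For bonds with at most two pseudoparticles this is true, the only non-trivial case being
$$e_0^2+e_1^2=Ve_0e_1+g_-f_0+\beta^{-1}g_+f_1.\tag{3.3}$$
The remaining bonds require
$$
\begin{aligned}
f_0e_0+\tau_+f_1e_1+\beta e_0e_1^2&=W_+f_0e_1+t_+e_0f_1,&&\text{(3.4a)}\\
e_1f_1+\tau_-e_0f_0+e_0^2e_1&=W_-e_0f_1+t_-f_0e_1,&&\text{(3.4b)}\\
f_0^+f_1+f_0f_1^-&=Wf_0f_1.&&\text{(3.4c)}
\end{aligned}
$$

These identities are also necessary. In a solution of Bethe form, the parts with different exponents $\pm1$ have different total momenta, so each part solves the bulk equations. With the other pseudoparticles far away, the equation for a doubly occupied site fixes its amplitude, and the equation for two neighbours fixes their exchange. Thus each part is a multiple of (3.2), and (3.4) must hold.

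### 3.2 Sector r = 3

Put $\xi=(x,y,0)$ in (3.4a,b). We have
$$c(0,y)=1-\tau_-/y,\qquad c(y,0)=Vy-1-n_-+\tau_-/y.$$
With $\Lambda=Z-\tau_-w+\tau_-^2$ and $\Sigma=s(x,0)s(y,0)$, the products become
$$f_0e_1\to Q-\tau_-P,\qquad e_0f_1\to\Lambda B,\qquad e_0e_1^2\to\Lambda P,$$
$$Zf_0e_0\to\Sigma B+\Lambda P+\tau_-(Q-\tau_-P),$$
$$Z(\tau_-e_0f_0+e_0^2e_1)\to\tau_-\Lambda B+Z(VZ-\tau_-)P+(\tau_-^2-n_-Z)Q,$$
while $f_1e_1$ and $e_1f_1$ vanish. Therefore
$$B(\Sigma-t_+Z\Lambda)+(1+\beta Z)\Lambda P=(W_+Z-\tau_-)(Q-\tau_-P),\tag{3.5}$$
$$(\tau_--W_-Z)\Lambda B+Z\big(VZ+\tau_-(t_--1)\big)P+\big(\tau_-^2-(n_-+t_-)Z\big)Q=0.\tag{3.6}$$

At $Z=-1$ we have $B=Q=0$, and $P$ is a constant $P_0$, whereas $\Lambda$ depends on $w$. If $P_0\ne0$, then (3.5) forces $\beta=1$ and $W_+=-\tau_-$. Dividing (3.5) by $1+Z$ and putting $Z=-1$ again gives $\Lambda P_0=\tau_-^2P_0$, which is impossible.

So $P_0=0$, and we remove the common factor $1+Z$. From now on
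$$Q=Q_0,\qquad P=Vw-n_--n_+Z,\qquad B=1+\beta Z,\qquad (1+Z)P=VQ+G.\tag{3.7}$$
All previous relations remain valid.

In (3.6) take the coefficients of $wZ^2$ and $Z^3$, the lowest order in $Z$ on the line $\Lambda=0$, and the coefficient of $w$ at $Z=-1$. This gives
$$
\begin{aligned}
t_-&=V^2-n_-+\beta\tau_-W_-,&&\text{(3.8a)}\\
(1-\tau_+\tau_-)\beta W_-&=Vg_+,&&\text{(3.8b)}\\
\tau_-U&=1+\tau_-^2+(t_--1)g_-,&&\text{(3.8c)}\\
V\big(\tau_-(t_--1)-V\big)&=\tau_-(\beta-1)(\tau_-+W_-).&&\text{(3.8d)}
\end{aligned}
$$
If $V=0$ and $g_+=g_-$, then $G$ vanishes at $Z=-1$, so $\beta=1$. In this case (3.6) at $Z=-1$ gives
$$(\tau_-+W_-)\,u=0.\tag{3.9}$$
The mirror images of all these equations hold too.

### 3.3 Sector r = 2 at the left end

The amplitude of $x^{k_1}y^{k_2}$ is $C(x,y)c(x,y)$ with $C$ symmetric. The equation with one pseudoparticle at site $1$ says that
$$(1-Dx)C(x,y)c(x,y)$$
is odd under $x\to1/x$. The two variables can be inverted in either order. The results agree only if
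$$T(x,y)=T(1/x,y),\qquad T=\frac{s(x,y)\,\bar s(y,x)}{s(y,x)\,\bar s(x,y)},\tag{3.10}$$
where $\bar s(x,y)=Z^2s(1/y,1/x)$ is the mirror of $s$. With $\delta\tau=\tau_+-\tau_-$ and $\delta g=g_+-g_-$,
$$T(x,0)-1=\frac{x\,(g_+\tau_--g_-\tau_+-x\,\delta g)}{(x-\tau_-)\big(Vx^2-(1+n_+)x+\tau_+\big)}.\tag{3.11}$$
We show that $\delta\tau=\delta g=0$.

**The case $V=0$.** Comparing $x=0$ with $x=\infty$ in (3.11) gives $g_\pm=g$. If $\delta\tau\neq0$, invariance of (3.11) requires $\tau_+\tau_-=1-g$. Then (3.8a–c) give $W_-=0$, $t_-=g$ and $\tau_-u=g^2$. This contradicts (3.9).

**The case $V\neq0$.** Near $(x,1/y)=(0,0)$ the function $T(1/x,y)$ is holomorphic and non-zero, because $\tau_\pm\ne0$. Near the same point $s(y,x)/y^2$ and $\bar s(y,x)/y^2$ tend to $-V$, while $s(x,y)/y^2=x+1/y+\cdots$ vanishes on a smooth curve. By (3.10), $\bar s(x,y)$ vanishes on this curve too.

Along the curve $Z$ tends to $-1$. It is not constant, since $s(x,-1/x)$ contains the term $-Vx^2$. By (3.7),
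$$(1+Z-Vx)Q=xG$$
on the curve, and the mirror equation holds there as well. Their difference gives
$$\delta\tau\,(1+Z-Vx)=-x\,\delta g.$$
So $\delta\tau=0$ implies $\delta g=0$.

Suppose $\delta\tau\neq0$. The curve is then $1+Z=vx$ with a constant $v\ne0$, and on it
$$G=(v-V)Q=(v-V)\big[(1+Z)^2/v+(v-U)Z-\tau_--\tau_+Z^2\big].$$
Using $G=-Vu$ at $Z=-1$, we get $u=v-V$ and $g_\pm=u(1/v-\tau_\pm)$. Comparing the terms $x$ at $0$ and $1/x$ at $\infty$ in (3.11) gives $V=\tau_+\tau_-v$. Hence
$$g_\pm=(1-\tau_+\tau_-)(1-v\tau_\pm).$$
Now (3.8a,b) give $t_-=g_-$, and (3.8c) becomes $g_-^2=0$, a contradiction.

We can therefore drop the labels on $\tau$, $g$ and $n$. The last relation of (3.7) becomes
$$VU=2n+bg,\qquad\text{or}\qquad V\theta=n(b-2),\quad\theta=b\tau-U.\tag{3.12}$$
Every row of the table satisfies it.

We now have $c(1/y,1/x)=c(x,y)/Z$. Define
$$\kappa(x)=\frac{1-D/x}{x-1/x},\qquad\chi(x,y)=\frac{c(1/x,y)}{y},\qquad\Gamma(x,y)=c(x,y)\chi(x,y).$$
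The function $\chi$ is symmetric, and $\Gamma$ is invariant under $x\to1/x$. Put
$$\langle F\rangle=\sum\omega(\xi)F(\xi),\qquad\omega(\xi)=\prod_j\kappa(\xi_j)\prod_{i<j}\chi(\xi_i,\xi_j),\tag{3.13}$$
where the sum runs over all inversions $\xi_j\to\xi_j^{\pm1}$.

We have $\langle e_0-De_1\rangle=0$, and the only candidate for $r=2$ is $\langle\psi_\xi\rangle$. The remaining equation, for a doubly occupied first site, is
$$\langle f_1^--D'f_1\rangle=\big\langle Z(E-\lambda Z-\lambda/\beta+\theta)\big\rangle=0,\qquad\lambda=\tau+\beta D'.$$
Since
$$(Z-1)\chi=E-u-\tau w^2/Z-\big(V(1+Z)-nw\big)/Z,$$
adding the four terms of (3.13) gives
$$\langle Z\rangle=\Theta(D),\qquad\langle Z^2\rangle=(1-\tau D)E-\Theta(D)-u-V(1-D^2).$$
The equation is thus linear in $E$, and it holds exactly when
$$\lambda(1-\tau D)=\Theta,\qquad(\lambda/\beta-\theta)\Theta=\lambda\big[\Theta+u+V(1-D^2)\big].\tag{3.14}$$

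The solutions with $\lambda=0$ are those of type I. If $\lambda\neq0$ and $\tau D\ne1$, the second equation reads
$$(\beta^{-1}-1)\Theta=\theta(1-\tau D)+u+V(1-D^2).\tag{3.15}$$
The case $\lambda\ne0$, $\tau D=1$ would require
$$\Theta(1/\tau)=0\quad\text{and}\quad u+V(1-\tau^{-2})=0.\tag{3.16}$$

### 3.4 General sector

Assume (3.4), (3.14) and the mirror of (3.14) for the right end. Define
$$\Psi_\xi(\nu)=\langle A_1A_2\cdots A_N\rangle.\tag{3.17}$$
The bond identities leave only two terms:
$$(E-H)\Psi_\xi=\big\langle(A_1^--D_{\nu_1}A_1)A_2\cdots A_N\big\rangle+\big\langle A_1\cdots A_{N-1}(A_N^+-\tilde D_{\nu_N}A_N)\big\rangle.\tag{3.18}$$
Here $(D_0,D_1,D_2)=(0,D,D')$, and similarly at the right end.

In $\langle FF'\rangle$ the two groups of variables are coupled only by factors $\Gamma(\xi_i,\xi_j)$, which ignore inversions of the first group. Hence $\langle F\rangle=0$ implies $\langle FF'\rangle=0$, and the first term of (3.18) vanishes for every $r$. We conclude that **the left end is solvable if and only if $\delta\tau=\delta g=0$, (3.4) and (3.14) hold.**

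Let $\Omega(x,y)=\prod_{\pm,\pm}c(x^{\pm1},y^{\pm1})$. Call $\xi$ *regular* if $\xi_j\neq0,\pm1$ and $\xi_j^{\pm1}\ne D,\tilde D$ for all $j$, and if $\xi_i\neq\xi_j^{\pm1}$ and $\Omega(\xi_i,\xi_j)\ne0$ for $i\neq j$. Introduce
$$p_j^\pm=\xi_j^{\pm N}\kappa(\xi_j^{\pm1})\prod_{k\ne j}\Gamma(\xi_k,\xi_j^{\pm1}).$$

For $\nu_N=1$ the second term of (3.18) is a combination of the sums $\sum_\pm p_j^\pm(\xi_j^{\pm1}-\tilde D)$. These vanish when
$$\Phi_j:=\xi_j^{2N}\,\frac{(\xi_j-D)(\xi_j-\tilde D)}{(1-D\xi_j)(1-\tilde D\xi_j)}\prod_{k\ne j}\frac{s(\xi_k,\xi_j)\,s(\xi_k^{-1},\xi_j)}{s(\xi_j,\xi_k)\,s(\xi_j,\xi_k^{-1})}=1.\tag{3.19}$$
These equations make $p_j^\pm$ proportional to $\xi_j^{\mp1}\tilde\kappa(\xi_j^{\mp1})$, where $\tilde\kappa$ is $\kappa$ with $\tilde D$ in place of $D$.

For $\nu_N=2$, the pair $(x,y)=(\xi_i^{\pm1},\xi_j^{\pm1})$ placed at the last site has the weight $p_i^\pm p_j^\pm$ times
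$$\frac{\chi(x,y)}{\Gamma(x,y)\Gamma(y,x)}=\frac{\chi(1/x,1/y)}{Z\,\Omega(x,y)}.$$
It multiplies $f_0^+-\tilde D'f_0$. After inverting $x$ and $y$, the sum over the four signs is proportional to the mirror of $\langle f_1^--D'f_1\rangle$, which is zero. We have proved the following.

**Theorem 2.** *If both ends are solvable, then $H\Psi_\xi=E\Psi_\xi$ for every $N$, every $r$ and every regular solution of (3.19).*

It remains to solve (3.4) and (3.14). In doing so we need $f_0f_1\neq0$, so that (3.4c) determines $W$. At $\xi=(0,x,y,\xi_4)$ the coefficient of $\xi_4^3$ in $f_0f_1$ is
$$\beta Z\big[(1-\tau^2)Q+\tau P(\tau w-1-Z)\big].$$
This is non-zero for every row of the table.

## 4 The Zamolodchikov–Fateev and nilpotent models

Let $V=u=0$, so that $\beta=1$. Equations (3.8) become
$$t_-=g+\tau W_-,\qquad(1-\tau^2)W_-=0,\qquad\tau^2-1=(t_--1)g.$$
With their mirrors, they give the first two rows of the table.

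For the converse, note that $f_k=e_k^2/g$ and
$$e_1e_0=\tau(e_0^2+e_1^2)+(g-1)e_0e_1.\tag{4.1}$$
Conditions (3.4b,c) read
$$e_1^3+\tau e_0^3+(g-t)e_0^2e_1=W_-e_0e_1^2,\tag{4.2}$$
$$\tau(e_0^4+e_1^4)+g(e_0e_1^3+e_0^3e_1)=We_0^2e_1^2,\tag{4.3}$$
and (3.4a) is the mirror of (4.2).

**The ZF case.** Use (4.1) in $e_1e_0^2$, and again in the resulting $e_1^2e_0$. For $\tau^2=1$ the term $e_1e_0^2$ cancels. Reordering $e_0e_1e_0$ and $e_1e_0e_1$ leaves $g$ times
$$\tau e_0^3+e_1^3+(g-1)(e_0^2e_1+\tau e_0e_1^2)=0.$$
This is (4.2). Multiply it by $e_0$ on the left, multiply it by $\tau e_1$ on the right, and add the two results. We obtain (4.3) with $W=2\tau(1-g)$.

**The nilpotent case.** Here $c$ contains the factor $1+Z$. The quotient $e_0^3/\prod_{i<j}(1+\xi_i\xi_j)$ is a polynomial that is bounded in each variable, hence a constant. Letting $\xi_3\to\infty$ shows that the constant is $g(g^2-g+1-\tau^2)$. So $e_0^3=e_1^3=0$, and (4.2), (4.3) hold with $t=g$ and $W_\pm=W=0$.

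**Boundary terms.** Equation (3.15) is an identity. The case (3.16) does not occur, because $\tau\Theta(1/\tau)$ equals $g$ or $g^2$. Hence
$$D'=\frac{D(g+\tau^2-\tau D)}{1-\tau D},\qquad D\neq1/\tau.$$

The ZF and $sl(2|1)$ chains of [6] have $(\tau,g)=(\mp1,\,2\pm2\cosh2\eta)$, and $D,D'$ are the $\Delta_1,\Delta_3$ of that paper. The nilpotent chain has the scattering amplitude of the six-vertex model at a cube root of unity. Open chains of this kind were studied in [12], and we do not claim its boundary terms as new.

## 5 The Izergin–Korepin and Alcaraz–Bariev models

### 5.1 Sector r = 3

Assume now $(V,u)\neq(0,0)$. We first show that
$$W_\pm=-\tau\beta^{\pm1}.\tag{5.1}$$
For $V=0$ this is (3.9) and its mirror.

For $V\neq0$, (3.8b) and its mirror give $\beta W_-=W_+/\beta$. The coefficient of $w$ in (3.5) at $Z=-1/\beta$ gives
$$(\tau+W_+/\beta)(1-\tau V-1/\beta)=0.$$
Together with its mirror, this yields either (5.1) or $\beta=-1$, $\tau V=2$.

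In the second case, (3.12) and (3.8a,b,d) give
$$U=2\tau(1-g),\qquad t_-=g=3-\tau^2-2\tau^{-2},\qquad\tau W_-=4\tau^{-2}-2.$$
Then (3.8c) and $g\neq0$ force
$$\tau^4+2\tau^2=4,\qquad n=\tfrac32\tau^2,\qquad t_-=2-n.\tag{5.2}$$
Thus $W_-=\tau$, and (5.1) holds again. By (3.8a) and its mirror, $t_+=t_-=t$.

Introduce the two-variable functions $d_k=Z^k$ and $m_k=wZ^k$, and let $\sigma_i$ denote the elementary symmetric functions. Then $f_k=d_k+\beta d_{k+1}$, and multiplication by $\sigma_1$ is the derivation $e_k\mapsto e_{k+1}$, $d_k\mapsto m_k$. Using
$$e_0e_1=m_0+m_1-\tau(d_0+d_2)-Ud_1,\tag{5.3}$$
we rewrite (3.4b) as
$$(\sigma_1+\beta\sigma_3)Y+Y'=0,\qquad Y=e_0d_1-t\,d_0e_0,\quad Y'=e_0m_0+t\,m_0e_0+\theta\,e_0d_1.\tag{5.4}$$
Condition (3.4a) is equivalent to (5.4) with $\beta^{-1}$ in place of $\beta$.

The products $d_0e_0$ and $m_0e_0$ have degree two in each variable. They are therefore determined by their value at $\xi_3=0$, their leading coefficient in $\xi_3$, and their value at $\sigma_1=\sigma_2=0$. One finds
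$$d_0e_0=k_0+k_1\sigma_1+k_2\sigma_2+k_3\sigma_3+\sigma_3(\sigma_1-\tau\sigma_2+\tau^2\sigma_3),$$
$$
\begin{aligned}
m_0e_0={}&\tau(1-n)+(k_0-1+\tau V)\sigma_1+(U-\tau n)\sigma_2+k_4\sigma_3\\
&+k_1\sigma_1^2+(k_2-1)\sigma_1\sigma_2+\tau\sigma_2^2\\
&+\sigma_3\big[(U+n(U+\tau-V))\sigma_1-(n+\tau U+\tau V)\sigma_2+\tau(1+2n)\sigma_3\big],
\end{aligned}
$$
where
$$k_0=1+n+n^2-2V\tau-\tau U,\qquad k_1=\tau+n(\tau-V),\qquad k_2=V^2-n-\tau^2,$$
$$k_3=(n-1)U+(n+2)(\tau-V),\qquad k_4=1+\tau^2+n+n^2-V^2-UV-U^2.$$
The map $F(\xi)\mapsto\sigma_3^2F(1/\xi)$ turns these two products into $e_0d_1$ and $e_0m_0$.

With (5.1), equation (3.5) says that $d_0e_0=t\Lambda$ at $\xi_3=0$. That is,
$$k_0=\tau^2t,\qquad k_1=-\tau t,\qquad k_2=t.\tag{5.5}$$
It follows that
$$Y=(1-t^2)(\tau^2-\tau\sigma_1+\sigma_2)+(1-t)k_3\sigma_3.$$
In (5.4) the terms $\sigma_1^2$, $\sigma_1\sigma_2$ and $\sigma_2^2$ cancel. The coefficients of $1,\sigma_1,\sigma_2,\sigma_3$ give
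$$
\begin{aligned}
&1+2n+t(1-n)+\tau\theta=0,\\
&\tau^2-t+(t-1)\tau V=n+\tau U+\tau\theta,\\
&U+n(U+\tau-V)+t(U-\tau n)+\theta=0,\\
&(1+t)k_4+\theta k_3+\beta\tau^2(1-t^2)=0.
\end{aligned}\tag{5.6}
$$
With these, the coefficients of $\sigma_2\sigma_3$, $\sigma_1\sigma_3$ and $\sigma_3^2$ reduce to
$$
\begin{aligned}
&(1-t^2)(\beta-1+\tau V)=0,\\
&(1-t)\big[(1+t)(U-\tau n-\beta\tau)+k_3\big]=0,\\
&(1-t)\big[(1+t)\tau(1-n)+\beta k_3\big]=0.
\end{aligned}\tag{5.7}
$$

**The case $t^2\ne1$.** The first equation of (5.7) and its mirror give $(\beta,\tau V)=(1,0)$ or $(-1,2)$. In the former case the other two equations give $u=0$, which we excluded. In the latter case (5.2) applies, and $\tau$ times the last bracket equals $16-13\tau^2\neq0$. So this case does not occur.

**The case $t=1$.** The last two equations of (5.5) give
$$(V+\tau)\big((V-\tau)^2-1\big)=0.$$
The first equation of (5.5) then fixes $U$, and the first of (5.6) fixes $b$. We obtain AB$_+$, IK, and the sign reversal of IK.

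**The case $t=-1$.** Here $n(V-\tau)=0$ and $k_3=0$. If $n=0$, then (5.5) gives $k_3=V^2/\tau$, so $g=0$, which is excluded. Hence $V=\tau$, and we obtain AB$_-$.

Conversely, the three families have the following data.

| model | $n$ | $\theta$ | $k_3$ | $k_4$ |
|---|---|---|---|---|
| IK | $2\tau$ | $-2-2/\tau$ | $2\tau^2-3\tau-1/\tau$ | $(1+1/\tau)k_3$ |
| AB$_+$ | $-1$ | $-1/\tau$ | $-2/\tau$ | $-1/\tau^2$ |
| AB$_-$ | $1$ | $-3/\tau$ | $0$ | not needed |

These satisfy (5.5)–(5.7). Therefore $Y=Y'=0$, and (3.4a,b) hold.

### 5.2 Sector r = 4

We deduce (3.4c) from $Y=Y'=0$. Let $\rho=d_0+bd_1+d_2$. Then (3.3) and $Y=0$ give
$$g\rho=e_0^2+e_1^2-Ve_0e_1,\qquad d_0e_0e_1=e_0e_1d_2.$$
The identity $\sigma_1Y+Y'=0$ and its image under $\xi\to1/\xi$ are
$$e_1d_1-td_0e_1+e_0^2e_1+\tau e_0\rho=0,\qquad d_1e_0-te_0d_2+e_0e_1^2+\tau\rho e_1=0.$$
Multiply the first by $e_1$ on the right and the second by $e_0$ on the left, and subtract. Using $Y=0$ we get $d_0\rho=\rho d_2$. The difference of these two sides is $(1-\sigma_4)\mathcal D$, so
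$$\mathcal D:=d_0^2+d_1^2+b\,d_0d_1=0.$$

Take $W=-\tau b$, and let $\beta\mathcal R$ be the left side of (3.4c) minus its right side. Expanding with (5.3) and dropping multiples of $\mathcal D$ gives
$$\mathcal R=(m_0+m_1)d_1+(d_1+bd_0)(m_0+m_1)+\theta(d_1^2-d_0^2).$$
Subtract $\sigma_1\mathcal D=0$. Then use $Vm_0=e_0^2+n(d_0+d_1)$ and (3.12). The result is
$$V\mathcal R=(b-1)(d_0e_0^2-e_0^2d_1)+d_1e_0^2-e_0^2d_0.\tag{5.8}$$
The same two substitutions turn $VY'=0$ into
$$(1+t)e_0^3+nF=0,\qquad F=e_0d_0+td_1e_0+be_0d_1.$$
Since $n\neq0$, the element $F$ commutes with $e_0$ if $t=1$ and vanishes if $t=-1$. In both cases $tFe_0-e_0F=0$. By $Y=0$, this expression equals the right side of (5.8). As $V\neq0$, we get $\mathcal R=0$, which proves (3.4c).

### 5.3 Boundary terms

The case (3.16) does not occur. For IK we have $u+V(1-\tau^{-2})=1-\tau^{-2}\ne0$, and for AB we have $\Theta(1/\tau)=\tau-1/\tau\neq0$.

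**The IK case.** Here $\Theta=D^2-2\tau D+\tau$, and (3.15) is a non-zero multiple of $(D-q)^2=0$. The chain of [6] has $q=e^{2\eta}$. Type II is its boundary $K^-=1$, and type I gives its boundaries $F^\pm$. The $osp(1|2)$ chain is the sign reversal of this family. So the coordinate BA admits no further boundary terms for the four models of [6].

**The AB case.** Now $\beta^2-\epsilon\beta+1=0$, and the two types are given by
$$\text{I:}\quad\tau+\epsilon D-(1+\epsilon)\tau D^2=0,\qquad\qquad\text{II:}\quad\tau D^2+(\beta-1)D-\beta\tau=0.$$
For generic $\tau$ there are three boundary terms if $\epsilon=-1$ and four if $\epsilon=1$. The two ends are independent, so we obtain 9 and 16 solvable open chains. Their Bethe equations are (3.19) with
$$s(x,y)=(1+Z)\big(w-\tau(1+Z)\big)+\frac{(2-\epsilon)(\tau^2-1)}{\tau}Z+\epsilon x(\tau w-1-Z).$$

This completes the proof of Theorem 1.

## 6 Norms and orthogonality

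Every chain of Theorem 1 is symmetric for the bilinear form
$$(\psi,\phi)=\sum_\nu(g/\beta)^{N_2(\nu)}\psi(\nu)\phi(\nu),$$
where $N_2$ counts the doubly occupied sites.

**Theorem 3.** *Let both ends be solvable, and let $\xi,\zeta$ be regular solutions of (3.19). Then $(\Psi_\xi,\Psi_\zeta)=0$ unless they agree up to permutations and inversions. Moreover*
$$(\Psi_\xi,\Psi_\xi)=\prod_j\kappa(\xi_j)\kappa(\xi_j^{-1})\prod_{i<j}\Omega(\xi_i,\xi_j)\,\det\mathcal G,\qquad\mathcal G_{jk}=\xi_k\frac{\partial\log\Phi_j}{\partial\xi_k}.\tag{6.1}$$

The proof uses Green's identity
$$\big(E(\xi)-E(\zeta)\big)(\Psi_\xi,\Psi_\zeta)=\big((E(\xi)-H)\Psi_\xi,\Psi_\zeta\big)-\big(\Psi_\xi,(E(\zeta)-H)\Psi_\zeta\big).\tag{6.2}$$
By (3.18), its right side involves only configurations with site $N$ occupied.

**A sum formula.** Let $\mathcal Z(\xi,\zeta)$ be the pairing of $\psi_\xi$ and $\psi_\zeta$ over the sites $k\le0$. It converges for large arguments and continues to a rational function.

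Take $\xi,\zeta$ generic and sum the geometric series over $1\le k_1<\dots<k_l\le N$ one after another. The result is a sum over the ways of splitting the positions into a left group, summed over $k\ge1$, and a right group, summed over $k\le N$. Both sums are understood by rational continuation.

The factors $\Gamma$ between the groups ignore inversions in the left group. That group therefore contributes the half-line pairing of two functions (3.17). This pairing is the $N$-independent term of their pairing on $N$ sites. By (6.2) it vanishes unless the group is empty.

Hence $(\Psi_\xi,\Psi_\zeta)$ is the value of
$$\mathcal S=\sum_{\varsigma,\varsigma'\in\{\pm\}^r}\omega(\xi^\varsigma)\,\omega(\zeta^{\varsigma'})\,\mathcal Z(\xi^\varsigma,\zeta^{\varsigma'})\prod_ja_j^{\varsigma_j}\,\hat a_j^{\varsigma'_j}$$
at $a_j^\pm=\xi_j^{\pm N}$ and $\hat a_j^\pm=\zeta_j^{\pm N}$. We now treat $a_j^\pm$ and $\hat a_j^\pm$ as free variables, and read (3.19) with $a_j^+/a_j^-$ in place of $\xi_j^{2N}$.

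**Poles.** For non-zero arguments, the geometric series allow $\mathcal Z$ only simple poles, at $\prod_I\xi_i\prod_J\zeta_j=1$ with $|I|=|J|$. Green's identity on the sites $k\le0$ expresses $(E(\xi)-E(\zeta))\mathcal Z$ through the functions $\mathcal Z$ with $r-1$ and $r-2$ pseudoparticles. By induction, only the poles $\xi_i\zeta_j=1$ occur.

Such a pole comes from the terms in which the leftmost site is singly occupied and carries $\xi_i$ and $\zeta_j$. At $\zeta_r=\xi_r$ this gives
$$\mathcal S=\kappa(\xi_r)\kappa(\xi_r^{-1})\,\frac{a_r^+\hat a_r^--a_r^-\hat a_r^+}{1-\zeta_r/\xi_r}\,\mathcal S'+\text{regular terms}.\tag{6.3}$$
Here $\mathcal S'$ is $\mathcal S$ for $r-1$ pseudoparticles, with $a_k^\pm$ multiplied by $\Gamma(\xi_r,\xi_k^{\pm1})$ and $\hat a_k^\pm$ by $\Gamma(\xi_r,\zeta_k^{\pm1})$. This modification preserves the Bethe equations.

**Disjoint solutions.** For generic $\xi,\zeta$ the exponentials in $N$ are linearly independent. So (6.2) remains true with the free variables in their place. Its right side vanishes on the Bethe equations, by the argument of Section 3.4.

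Thus $\mathcal S$ vanishes identically once $a_j^+/a_j^-$ and $\hat a_j^+/\hat a_j^-$ are given their Bethe values, which are rational in $\xi$ and $\zeta$. For $r\ge1$ it follows that $\mathcal S=0$ for all regular solutions with $\zeta_j\neq\xi_i^{\pm1}$ for all $i,j$.

**Common roots.** After permutations and inversions, let $\zeta_j=\xi_j$ for $j\in C$, with no other coincidences. For $j\in C$ put $a_j^\pm=\alpha_j^\pm(\xi_j)$ and $\hat a_j^\pm=\alpha_j^\pm(\zeta_j)$, where the $\alpha_j^\pm$ are non-vanishing holomorphic functions. We claim that, on the Bethe equations, $\mathcal S$ is zero if $|C|<r$, and is $\prod_j\alpha_j^+\alpha_j^-$ times the right side of (6.1) if $|C|=r$.

By (6.3) the poles cancel. The value of $\mathcal S$ involves the derivatives of the $\alpha_j^\pm$ only through
$$X_j=\xi_j\,\partial\log(\alpha_j^+/\alpha_j^-).$$
It is affine in each $X_j$, with coefficient $\alpha_j^+\alpha_j^-\kappa(\xi_j)\kappa(\xi_j^{-1})\mathcal S'$.

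The determinant is also affine in $X_j$, and its coefficient is the determinant of the modified problem. The modification multiplies $\alpha_k^+\alpha_k^-$ by $\Omega(\xi_j,\xi_k)$. By induction on $|C|$, the difference between $\mathcal S$ and its claimed value is therefore independent of all $X_j$.

To evaluate this difference, move $\zeta$ along the curve $e^\vartheta\zeta$. Choose the functions $\alpha_j^+/\alpha_j^-$, and the remaining ratios $\hat a_j^+/\hat a_j^-$, so that the Bethe equations hold along it. For small $\vartheta\neq0$ the two solutions are disjoint, so $\mathcal S=0$ there and also in the limit. If $|C|=r$, then $\mathcal G$ annihilates $(1,\dots,1)$, so the claimed value is zero too. The difference vanishes. Taking $\alpha_j^\pm(z)=z^{\pm N}$ proves Theorem 3.

In particular, distinct regular solutions with $\det\mathcal G\ne0$ give non-zero, linearly independent eigenvectors, for every $N$ and $r$.

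For fixed $r$ these vectors account for almost all states as $N\to\infty$. Put $\xi_j=e^{i\varphi_j}$, and fill the simplex $0<\varphi_1<\dots<\varphi_r<\pi$, up to an arbitrarily small volume, with finitely many disjoint closed cubes of regular points. Near each cube, (3.19) is a contraction
$$\varphi=\pi\ell/N+O(1/N),\qquad\ell\in\mathbb Z^r,$$
and $\mathcal G=2N\,\mathbb 1+O(1)$. This yields $(1-o(1))N^r/r!$ independent eigenvectors, while the sector has dimension $(1+o(1))N^r/r!$.

## 7 Conclusion

We have found all open spin-1 chains of 19-vertex type with spin-conserving one-site boundary terms that the coordinate BA solves. The four models of [6] fill two of the five families. The others are the nilpotent chain and the two Alcaraz–Bariev chains. A chain that is solvable with periodic boundary conditions has no solvable end if $\tau_+\neq\tau_-$ or $g_+\ne g_-$. For all five families, (3.17), (3.19) and (6.1) give the eigenvectors, the Bethe equations and the norms.

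We have not proved completeness for a chain of given length, which would require a study of non-regular solutions. We have also left aside Hamiltonians in which one of the eight amplitudes of Section 2 vanishes. For the open Alcaraz–Bariev chains, the natural next steps are to construct the reflection matrices and to compute the surface energies.
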